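# Quantum Magic in the Long-range Transverse Field Ising Model at Arbitrary System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law interactions change the amount of quantum magic stored in a many-body ground state. For the antiferromagnetic transverse field Ising chain with couplings $\lambda/r^{\alpha}$, numerics on up to 25 spins indicated that cumulative magic grows with $\alpha$. Here we determine the stabiliser Rényi entropy up to constant factors for every system size, every $\alpha>0$ and any bounded range of couplings, critical points included. It is always extensive, and its density scales as $\lambda^2$ for $\alpha>1/2$, as $\lambda^2\log(1/\lambda)$ at $\alpha=1/2$, and as $\lambda^{1/(1-\alpha)}$ below this threshold. We prove that the reported ordering is reversed at weak coupling, locate the crossover for large $\alpha$, and establish the ordering at any coupling when the smaller exponent is close to zero. We also show that sector lengths do not decay to zero with distance.

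## I. Introduction

Clifford circuits acting on stabiliser states can be simulated efficiently on a classical computer [1]. The resource that takes a state outside this class is called quantum magic, and for pure states it is measured by the stabiliser Rényi entropy $M_2$ [2, 3]. Long-range interacting spin models [4, 5] are a natural place to study it, since their interaction range can be tuned in experiments.

Cieśliński and Laskowski [6] recently examined the antiferromagnetic long-range transverse field Ising model (LITF) for exponents $5/3\le\alpha\le3$. For $L\le25$ spins they reported that $M_2$, integrated over couplings $0\le\lambda\le\lambda^*$, increases with $\alpha$ for every $\lambda^*$ up to criticality. For $L=100$ they fitted the sector lengths of equally spaced spins with algebraically decaying functions. Both findings are numerical.

The available analytical results do not reach this regime. Exact formulas [7, 8] rely on a free-fermion structure that power-law couplings destroy. Rajabpour [9] has obtained linked-cluster series, order by order, for finite-range models, and Jha and Gadge [10] have proved uniform analyticity for magic generated near stabiliser states. Lyu, Sørensen and Witczak-Krempa [11] derive a volume law from local correlations, but for the stabiliser nullity, which bounds $M_2$ only from above. We know of no earlier extensive lower bound on $M_2$ for a non-integrable critical chain.

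In this work we prove that, for long chains and $\lambda$ in any bounded range,

$$
\frac{M_2}{L}\asymp
\begin{cases}
\lambda^2, & \alpha>1/2,\\
\lambda^2\log(2+1/\lambda), & \alpha=1/2,\\
\lambda^{1/(1-\alpha)}, & 0<\alpha<1/2,
\end{cases}
\tag{1}
$$

where $\asymp$ means equality up to factors independent of $L$ and $\lambda$. Theorem 3 gives the form valid for every $L$. The proof needs neither a spectral gap nor summable couplings. It combines a maximum principle for the logarithm of the ground state with a new hypercontractive inequality for the Gowers norm. Theorem 4 then shows that the ordering of Ref. [6] is false as stated and proves it in two regimes. No numerical computation is used.

## II. Physical setting and preliminaries

### A. Long-range transverse field Ising model

We consider the open chain

$$
H=\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+\sum_i\sigma_i^z,\qquad J_{ij}=J_{|i-j|},\quad J_r=\lambda r^{-\alpha},
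$$

with $\lambda,\alpha>0$. States are written as functions of the $\sigma^x$ eigenvalues $x\in\{\pm1\}^L$. We denote the uniform average by $\mathbb E$, the associated norms by $\|\cdot\|_q$, and $x$ with spin $i$ flipped by $x^i$. Let

$$
\Delta f(x)=\sum_i[f(x^i)-f(x)].
$$

For a symmetric matrix $A$ with zero diagonal, put $V_A(x)=\frac12x^TAx$ and $\|A\|_*=\max_i\sum_j|A_{ij}|$. The latter bounds the operator norm, and $\Delta V_A=-4V_A$.

Conjugation by $\prod_i\sigma_i^x$ changes only the signs of Pauli correlations and turns $H+L$ into $-\Delta+V_J$. By the Perron–Frobenius theorem the ground state $\psi$ is unique and positive. We normalise it by $\|\psi\|_2=1$ and write

$$
-\Delta\psi+V_J\psi=-\mathcal E\psi .\tag{2}
$$

Here $\mathcal E\ge0$, because the constant function has zero energy. With $u=\log\psi$ and $\rho_i(x)=\psi(x^i)/\psi(x)$, Eq. (2) becomes

$$
\sum_i(\rho_i-1)=V_J+\mathcal E.\tag{3}
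$$

For a probability density $Q$ let $\operatorname{Ent}Q=\mathbb E[Q\log Q]$. We use the standard relations

$$
\mathbb E[Qf]\le\operatorname{Ent}Q+\log\mathbb Ee^f,\qquad
\frac{d\log\|f\|_q}{d(1/q)}=-\operatorname{Ent}\frac{f^q}{\mathbb Ef^q},\tag{4}
$$

the second for $f>0$. We also use Gross's logarithmic Sobolev inequality $\operatorname{Ent}\psi^2\le\mathbb E[\psi(-\Delta\psi)]$ [12], and the bound

$$
\log\mathbb Ee^{V_A}\le2\operatorname{Tr}A^2\qquad\text{if }\|A\|_*\le1/3.\tag{5}
$$

This follows by the usual decoupling argument [13]. The form $V_A$ is the mean of $2\sum_{i\in Y,j\notin Y}A_{ij}x_ix_j$ over a uniformly random set $Y$. Apply Jensen's inequality and replace the signs by Gaussians, using $\cosh y\le e^{y^2/2}$. If $N$ is the corresponding off-diagonal block of $A$, the result is $\det(1-4N^TN)^{-1/2}\le e^{4\operatorname{Tr}N^TN}\le e^{2\operatorname{Tr}A^2}$.

Throughout, $\eta(y)=e^y-1-y\ge0$.

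### B. Sector lengths and quantum magic

Let $T_{\mu_1\dots\mu_L}$ be the expectation value of a Pauli string. For a chosen set of $k$ spins, the sector length $S_k$ is the sum of $T^2$ over strings acting non-trivially on exactly those spins. Magic and cumulative magic are

$$
M_2=-\log\Big(2^{-L}\sum_\mu T_\mu^4\Big),\qquad
M_2^C(\alpha,\lambda^*)=\int_0^{\lambda^*}M_2\,d\lambda .
$$

Up to phases, the $T_\mu$ are the Fourier coefficients of the functions $\psi(x)\psi(xa)$, where products of configurations are taken sitewise. This gives the known identity [14]

$$
e^{-M_2}=\|\psi\|_{U^3}^8,\qquad
\|f\|_{U^3}^8=\mathbb E_{x,a,b,c}\prod_{\omega\in\{0,1\}^3}f(xa^{\omega_1}b^{\omega_2}c^{\omega_3}).
$$

On non-negative functions the Gowers norm is monotone and satisfies

$$
\|f\|_1\le\|f\|_{U^3}\le\|f\|_2,\qquad
\|f^{1-t}g^t\|_{U^3}\le\|f\|_{U^3}^{1-t}\|g\|_{U^3}^t\quad(0\le t\le1).\tag{6}
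$$

If the spins are split as $x=(y,z)$, the Gowers–Cauchy–Schwarz inequality [15] in the variable $z$ gives

$$
\|f\|_{U^3}\le\big\|\,\|f\|_{U^3(z)}\big\|_{U^3(y)}.\tag{7}
$$

## III. Results

### A. Multipartite correlations at large distances

We begin with a simple maximum principle. Let $\alpha>1$ and $\Lambda=2\lambda\zeta(\alpha)\ge\|J\|_*$. Fix $i$ and let $x$ maximise $\rho_i$. For $k\ne i$,

$$
\rho_k(x^i)=\rho_k(x)\,\rho_i(x^k)/\rho_i(x)\le\rho_k(x).
$$

Subtracting Eq. (3) at $x$ from Eq. (3) at $x^i$ therefore gives $1/\rho_i-\rho_i\ge-2\Lambda$. Hence $\rho_i\le\varrho:=\Lambda+\sqrt{1+\Lambda^2}$ everywhere, and $\rho_i(x)=1/\rho_i(x^i)\ge1/\varrho$. A product of $k$ operators $\sigma^z$ flips $k$ spins, so its expectation value has modulus at least $\varrho^{-k}$. This proves the following.

**Proposition 1.** *For $\alpha>1$, all $\lambda$ and $L$, and any positions of the $k$ spins, $S_k\ge(\Lambda+\sqrt{1+\Lambda^2})^{-2k}$.*

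The fit $S_k(r)=(a_k+b_kr)^{-\gamma_k}$ of Ref. [6] thus cannot hold at arbitrarily large spacing $r$, even at criticality.

### B. Quantum magic for general Ising couplings

In this subsection $J\neq0$ is any real symmetric matrix with zero diagonal. We split it into a weak part and a part bounded from below,

$$
J=A+B,\qquad\|A\|_*\le1/32,\qquad V_B\ge-K,\tag{8}
$$

and define

$$
\Omega=\operatorname{Tr}A^2+K,\qquad I=\sup_{s\ge0}\big[s\mathcal E-\log\mathbb Ee^{-sV_J}\big].
$$

The quantity $I$ measures how unlikely a random classical configuration is to reach the quantum ground energy. We bound $M_2$ in terms of $\Omega$ and $I$.

**Upper bound.** Jensen's inequality gives $\log\mathbb E\psi=\log\mathbb E[\psi^2\psi^{-1}]\ge-\frac12\operatorname{Ent}\psi^2$. With Eq. (6) and Gross's inequality,

$$
M_2\le4\operatorname{Ent}\psi^2\le4\,\mathbb E[\psi(-\Delta\psi)]=-4\mathcal E-4\,\mathbb E[\psi^2V_J].\tag{9}
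$$

Equations (4) and (5), applied to $-2V_A$, now yield

$$
\operatorname{Ent}\psi^2\le K-\mathbb E[\psi^2V_A]\le K+\tfrac12\operatorname{Ent}\psi^2+4\operatorname{Tr}A^2 .
$$

Hence $M_2\le32\,\Omega$.

The lower bound has to separate $\psi$ from all stabiliser states, and it takes four steps.

**Step 1: decay of the $L^q$ norms.** Let $1\le q\le2$ and $Q=\psi^q/\mathbb E\psi^q$. Multiply Eq. (2) by $\psi^{q-1}$ and average. The kinetic term is non-negative, so $\mathbb E[QV_J]\le-\mathcal E$. The first relation in Eq. (4) gives $\operatorname{Ent}Q\ge I$. Integrating the second gives

$$
\log\|\psi\|_q\le-\big(\tfrac1q-\tfrac12\big)I.\tag{10}
$$

**Step 2: hypercontractivity of the Gowers norm.** Let $P_t=e^{t\Delta}$. We claim that for $0<\kappa<1/8$ and every real function $v$,

$$
\|e^{P_tv}\|_{U^3}\le\|e^v\|_q,\qquad\text{where }\ \frac1q=\frac12+\kappa,\quad t=\frac{4\kappa}{\log(1/8\kappa)}.\tag{11}
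$$

Inequalities for $e^{P_tv}$ with an $L^p$ norm on the left are known [16], and they require $t$ of order $\kappa$. The point of Eq. (11) is that $t/\kappa\to0$ as $\kappa\to0$.

For one spin we may take $v=hx$ with $h\ge0$. Then $P_tv=gx$ with $g=e^{-2t}h$. Put $\beta=\tanh2g$ and $F_q(h)=q^{-1}\log\cosh qh=\log\|e^{hx}\|_q$.

Of the 16 sign patterns in the Gowers average, two are constant and 14 are balanced. Thus $\|e^{gx}\|_{U^3}^8=(7+\cosh8g)/8$, and

$$
F_2(g)-\log\|e^{gx}\|_{U^3}=-\tfrac18\log(1-\beta^2+\beta^4)\ge\tfrac18\beta^2(1-\beta^2).
$$

A spin of bias at most $\beta$ has $\operatorname{Ent}\le\beta^2$, so Eq. (4) gives $F_q(g)\ge F_2(g)-\kappa\beta^2$. By convexity,

$$
F_q(h)-F_q(g)\ge(h-g)\tanh qg\ge tg\beta,
$$

where we used $h-g\ge2tg$ and $\tanh qg\ge\beta/2$. Adding the three estimates,

$$
F_q(h)-\log\|e^{gx}\|_{U^3}\ge tg\beta-\kappa\beta^2+\tfrac18\beta^2(1-\beta^2).
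$$

If $1-\beta^2\ge8\kappa$, the right side is non-negative. Otherwise $e^{4g}\ge\cosh^22g>1/(8\kappa)$, so $tg>\kappa$ and it is again non-negative.

For many spins, write $x=(y,z)$ with $z$ a single spin, and $P_t=P_t^zP_t^y$. Equation (7) and the one-spin case give the first inequality in

$$
\|e^{P_tv}\|_{U^3}\le\big\|\,\|e^{P_t^yv}\|_{L^q(z)}\big\|_{U^3(y)}\le\big\|\exp\big(P_t^y\log\|e^v\|_{L^q(z)}\big)\big\|_{U^3(y)}.
$$

The second holds because $v\mapsto\log\|e^v\|_q$ is convex and $P_t^y$ is an average. Induction on the number of spins proves Eq. (11).

**Step 3: a maximum principle.** Let $D$ be the diagonal part of $A^2$, and let $W=A-8(A^2-D)$. Then

$$
V_W=V_A-4|Ax|^2+4\operatorname{Tr}A^2.\tag{12}
$$

From $\|A\|_*\le1/32$ we have $\|W\|_*\le5/128$, $|(A-8A^2)x|\le\frac54|Ax|$ and $|8Dx|^2\le\frac1{16}\operatorname{Tr}A^2$. Consequently

$$
\operatorname{Tr}W^2\le\tfrac{25}{16}\operatorname{Tr}A^2,\qquad
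4|Wx|^2\le\tfrac{25}2|Ax|^2+\tfrac12\operatorname{Tr}A^2.\tag{13}
$$

We claim that, at every configuration,

$$
\Delta u\ge V_W-13\,\Omega.\tag{14}
$$

The argument is in the spirit of Li–Yau estimates on graphs [17, 18]. Let $G=\Delta u=\sum_k\log\rho_k$ and $y_{ik}=\log\rho_k(x^i)-\log\rho_k(x)$. Then

$$
\Delta\rho_k=\rho_k\sum_i[y_{ik}+\eta(y_{ik})],\qquad\sum_iy_{ik}=G(x^k)-G(x),\qquad y_{kk}=-2\log\rho_k.
$$

Apply $\Delta$ to Eq. (3) and discard the non-negative terms $\eta(y_{ik})$ with $i\ne k$. This gives

$$
\sum_k\rho_k[G(x^k)-G(x)]+\sum_k\varphi(\rho_k)\le-4V_J,\qquad\varphi(\rho)=\rho^{-1}-\rho+2\rho\log\rho.\tag{15}
$$

We have $\varphi(1)=\varphi'(1)=0$ and $\varphi''=2\rho^{-3}+2\rho^{-1}$. Comparing second derivatives,

$$
\varphi(\rho)\ge2(\rho\log\rho-\rho+1),\qquad\varphi(\rho)\ge4(\rho-1-\log\rho).\tag{16}
$$

Now let $x$ minimise $G-V_W$, and put $w_k=x_k(Wx)_k$. Then $G(x^k)-G(x)\ge-2w_k$ and $\sum_kw_k=2V_W$. Equation (15) becomes

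$$
\sum_k\varphi(\rho_k)\le-4V_J+4V_W+2\sum_k(\rho_k-1)w_k.
$$

Young's inequality reads $(\rho-1)y\le(\rho\log\rho-\rho+1)+\eta(y)$, and $\eta(y)\le y^2$ for $|y|\le1$. With Eq. (16) this gives $2(\rho_k-1)w_k\le\frac12\varphi(\rho_k)+4w_k^2$. Inserting Eqs. (12) and (13), we find

$$
\tfrac12\sum_k\varphi(\rho_k)\le-4V_B+17\operatorname{Tr}A^2.
$$

Equations (3) and (16) give $G\ge V_J-\frac14\sum_k\varphi(\rho_k)$. At the minimum, therefore,

$$
G-V_W\ge3V_B-\tfrac{25}2\operatorname{Tr}A^2\ge-13\,\Omega,
$$

which proves Eq. (14).

**Step 4: combining the estimates.** Apply $P_s$ to Eq. (14) and integrate over $0\le s\le t$. With $\tau=(1-e^{-4t})/4\le t$, we obtain

$$
\psi\le e^{13t\Omega}\,e^{P_tu}\,e^{-\tau V_W}.
$$

Take $q,t,\kappa$ as in Eq. (11), with $t\le\kappa/2$. Equation (6), followed by Eq. (11) for $v=u/(1-t)$, gives

$$
\|\psi\|_{U^3}\le e^{13t\Omega}\,\|\psi\|_{q/(1-t)}\,\|e^{-\tau V_W/t}\|_2^{\,t}.
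$$

By Eqs. (5) and (13), the last factor is at most $e^{7t\Omega}$. Since $(1-t)/q\ge\frac12+\kappa-t$, Eq. (10) bounds the middle factor by $e^{-(\kappa-t)I}$. Thus

$$
M_2\ge8\,[(\kappa-t)I-20t\Omega].
$$

Choose $\kappa=\frac18e^{-8-160\Omega/I}$. Then $t/\kappa=I/(2I+40\Omega)$ and the right side equals $4\kappa I$. We have proved the following.

**Proposition 2.** *For any Ising couplings and any splitting (8), the ground state satisfies*

$$
\tfrac12I\,e^{-8-160\Omega/I}\le M_2\le32\,\Omega .
$$

### C. Quantum magic for power-law couplings

For the LITF we show that $\Omega$ and $I$ are of the same order. Fix $\alpha_0>0$ and $\Gamma\ge1$, and let $\alpha\ge\alpha_0$ and $\lambda\le\Gamma$. Define

$$
\sigma(m)=\lambda^2\sum_{r=1}^mr^{-2\alpha},\qquad
\xi=\min\{m\ge1:m\,\sigma(m)\ge2^{-12}\},
$$

$$
n=\min(\xi,L-1),\qquad\Phi=\sigma(n).\tag{17}
$$

The minimality of $\xi$ gives $n\Phi\le\Gamma^2$. If $n=\xi$, we also have $1/n\le2^{12}\Phi$.

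**Splitting the couplings.** Given $\ell\ge1$, set

$$
B_r=J_r\ \ (r\ge\ell),\qquad B_r=J_\ell+(\ell-r)(J_\ell-J_{\ell+1})\ \ (0\le r\le\ell).
$$

This sequence is convex and decreases to zero. It is therefore a non-negative combination of triangles $(m-r)_+$, and $(B_{|i-j|})$ is positive semidefinite (Pólya's criterion). Its off-diagonal part $B$ satisfies $V_B\ge-B_0L/2$.

Convexity of $J_r$ gives $0\le B_r\le J_r$ for $r\geq1$, and $\ell(J_\ell-J_{\ell+1})\le2J_{\lceil\ell/2\rceil}$. For $A_r=J_r-B_r$ we thus have

$$
0\le A_r\le J_r,\qquad A_r=0\ \ (r\ge\ell),\qquad K\le\tfrac32LJ_{\lceil\ell/2\rceil}.\tag{18}
$$

**Bound on $\Omega$.** If $\xi\ge L$, take $A=J$ and $K=0$. Otherwise use Eq. (18) with $\ell=\xi$. In both cases the Cauchy–Schwarz inequality gives

$$
\|A\|_*\le2\sqrt{(\xi-1)\sigma(\xi-1)}\le1/32,
$$

and $\operatorname{Tr}A^2\le2L\Phi$. In the second case, $mJ_m^2\le\sigma(m)$ implies $J_{\lceil\xi/2\rceil}^2\le2\Phi/\xi\le2^{13}\Phi^2$. Hence

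$$
\Omega\le138\,L\Phi.\tag{19}
$$

**Bound on $\mathcal E$.** Cut the chain into at least $L/[2(n+1)]$ blocks of $n+1$ spins, leaving any remaining spins in the constant state. Let $J'$ be the coupling matrix of one block, and put

$$
\nu=\mathbb EV_{J'}^2=\sum_{r=1}^n(n+1-r)J_r^2.
$$

Chebyshev's sum inequality gives $\nu\ge(n+1)\Phi/2$. Also $\nu\le n\Phi\le\Gamma^2$, so $\mathbb EV_{J'}^3=\operatorname{Tr}J'^3\le(2\nu)^{3/2}\le3\Gamma\nu$.

The block state $1-\theta V_{J'}$ with $\theta=1/(7\Gamma)$ has energy at most

$$
\frac{4\theta^2\nu-2\theta\nu+3\Gamma\theta^2\nu}{1+\theta^2\nu}\le-\frac{\nu}{14\Gamma}.
$$

It is even under $x\to-x$, so couplings between blocks contribute nothing in the product state. The variational principle gives

$$
\mathcal E\ge L\Phi/(56\Gamma).\tag{20}
$$

**Bound on $I$.** Fix an integer $R$ with $R^{\alpha_0}\ge11000\,\Gamma$, and make a second splitting $J=\tilde A+\tilde B$. If $\xi\ge L$, take $\tilde A=J$. Otherwise use Eq. (18) with $\ell=2Rn$, noting that $J_{Rn}=R^{-\alpha}J_n\le64R^{-\alpha_0}\Phi$. Since $J_r$ decreases, in both cases

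$$
\tilde K\le\frac{L\Phi}{112\,\Gamma},\qquad\operatorname{Tr}\tilde A^2\le4RL\Phi,\qquad\|\tilde A\|_*\le4R\sqrt{n\Phi}\le4R\Gamma.
$$

For $s=1/(1792R\Gamma)$, Eqs. (5) and (20) give

$$
I\ge s(\mathcal E-\tilde K)-8Rs^2L\Phi\ge\frac{sL\Phi}{224\,\Gamma}.\tag{21}
$$

Inserting Eqs. (19) and (21) in Proposition 2 proves our main result.

**Theorem 3.** *There is an absolute constant $C$, and for every $\alpha_0>0$ and $\Gamma\ge1$ there is $c>0$, such that*

$$
c\,L\Phi\le M_2\le C\,L\Phi
$$

*for all $L\ge2$, $\alpha\ge\alpha_0$ and $0<\lambda\le\Gamma$, with $\Phi$ given by Eq. (17).*

For $L>\xi$ we have $\Phi\asymp1/\xi$, so the chain holds of order one unit of magic per length $\xi$. For $\alpha>1/2$ the sum defining $\sigma$ converges. For $\alpha=1/2$ it grows logarithmically. For $\alpha<1/2$ it gives $\lambda^2\xi^{2-2\alpha}\asymp1$. These three cases are Eq. (1).

### D. Cumulative magic and the interaction exponent

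We now ask where $M_2^C$ increases with $\alpha$, starting from the two extreme regimes of small $\alpha$ and small $\lambda$.

**Slowly decaying interactions.** Let $\alpha\le1/2$ and $L\ge\alpha^{-5}$. The splitting with $\ell=1$ gives $V_J\ge-\frac\lambda2(1+\alpha)L$.

For a trial state, take blocks of even length $b\in[\alpha^{-4},2\alpha^{-4}]$. They cover at least $(1-2\alpha)L$ spins. In each block use

$$
f=\big(1-|m|/\sqrt{\alpha b}\big)_+,\qquad m=\sum_{i\in\text{block}}x_i .
$$

We have $\mathbb Ef^2\ge\Pr(m=0)\ge(2b)^{-1/2}$ and $\mathbb E[f(-\Delta f)]\le2/\alpha$. The kinetic energy of a block is therefore at most $3\alpha b$.

Since $m^2\le\alpha b$ on the support of $f$, all pair correlations in the block equal one negative number, and their sum is at most $-(1-\alpha)b/2$. Every coupling in the block is at least $\lambda b^{-\alpha}$, and couplings between blocks again contribute nothing. Hence

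$$
\mathcal E/L\ge\tfrac\lambda2(1-3\alpha-\alpha\log b)-3\alpha.
$$

Equation (9) now gives, with an absolute constant $C$,

$$
M_2\le C(1+\lambda)\,\alpha\log(1/\alpha)\,L.\tag{22}
$$

**Analyticity at weak coupling.** We show that $M_2$ extends analytically to complex $J$ with $\|J\|_*<1/360$, and that $|M_2|\le5L$ there. We use the Kirkwood–Thomas method [19] with a norm of the type introduced by Datta and Kennedy [20].

Drop the normalisation and write $u=\sum_{Y\ne\emptyset}\hat u_Yx_Y$, where $x_Y=\prod_{i\in Y}x_i$. Put $u_i=\sum_{Y\ni i}\hat u_Yx_Y$, so that $\rho_i=e^{-2u_i}$. The non-constant Fourier components of Eq. (3) read

$$
\hat u_Y=\frac1{2|Y|}\Big[-V_J+\sum_i\eta(-2u_i)\Big]^{\wedge}_Y.\tag{23}
$$

Use the norm $\max_j\sum_{Y\ni j}|Y|\,6^{|Y|}|\hat u_Y|$. The first term on the right has norm $18\|J\|_*<1/20$.

A product of $m$ monomials contains a site $j$ only if one of its factors does, and summing over $i$ in that factor produces its cardinality. On a ball of radius $p$, the term of order $m$ is thus bounded by $2^{m-1}mp^m/m!$, and the corresponding multilinear bound also holds. These terms sum to $p(e^{2p}-1)$, whose derivative is below $1/2$ for $p\le1/10$.

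Equation (23) is therefore a contraction of the ball of radius $1/10$, and its fixed point is analytic in $J$. For real $J$, $e^u$ is a positive eigenfunction and hence the ground state.

Next, write

$$
M_2=4\log\mathbb Ee^{2u}-\log\|e^u\|_{U^3}^8 .
$$

Both averages have the form $\mathbb E\prod_Ye^{\Theta_Y}$, with variables independent between sites and $|\Theta_Y|\le8|\hat u_Y|$. The numbers $f_Y=\sup|e^{\Theta_Y}-1|$ satisfy $\sum_{Y\ni i}6^{|Y|}f_Y\le1$. Expanding the product gives a gas of polymers, which are connected families of sets $Y$, with mutually disjoint supports.

Let $\Sigma_m$ be the maximum over $i$ of the sum of $\prod f_Ye^{|Y|}$ over polymers that cover $i$ and have at most $m$ members. Removing one member containing $i$ gives

$$
\Sigma_m\le\max_i\sum_{Y\ni i}f_Ye^{|Y|}(1+\Sigma_{m-1})^{|Y|}.
$$

Since $2e<6$, induction yields $\Sigma_m\le1$. Thus the absolute weights of the polymers through any site, multiplied by $e^{|\text{support}|}$, sum to at most one. Under this condition the Kotecký–Preiss theorem [21] gives each average an analytic logarithm of modulus at most $L$. This proves the claim.

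**The first two orders.** Iterating Eq. (23),

$$
u=-\tfrac14V_J+\tfrac1{16}\sum_{j<k}(J^2)_{jk}x_jx_k+O(J^3).
$$

Any three of the eight configurations in the Gowers average are independent. A cumulant expansion therefore gives $M_2=4\mathbb Eu^2+4\mathbb Eu^3+O(J^4)$. To this order,

$$
\mathbb Eu^2=\tfrac1{32}\operatorname{Tr}J^2-\tfrac1{64}\operatorname{Tr}J^3,\qquad\mathbb Eu^3=-\tfrac1{64}\operatorname{Tr}J^3,
$$

so

$$
M_2=\tfrac18\operatorname{Tr}J^2-\tfrac18\operatorname{Tr}J^3+\mathcal R.\tag{24}
$$

For nearest-neighbour lattices these two coefficients were found in Ref. [9]. What we add is uniform control of the remainder for long-range couplings. For $\|J\|_*\le1/1440$, Cauchy's estimates give

$$
|\mathcal R|\le CL\|J\|_*^4,\qquad|\partial_\alpha\mathcal R|\le CL\|J\|_*^3\,\|\partial_\alpha J\|_*.
$$

**The crossover.** Let $\alpha\ge\alpha_0>1$ and $L\ge3$, with constants depending only on $\alpha_0$. Then $\|J\|_*\le C|\lambda|$. Because $J_1$ does not depend on $\alpha$, we also have $\|\partial_\alpha J\|_*\le C2^{-\alpha}|\lambda|$. Differentiating Eq. (24),

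$$
\partial_\alpha M_2=-a_L\lambda^2+b_L\lambda^3+O(L2^{-\alpha}\lambda^4),
$$

where

$$
a_L=\frac12\sum_{r\ge2}(L-r)_+\frac{\log r}{r^{2\alpha}},\qquad
b_L=\frac34\sum_{r,s\ge1}(L-r-s)_+\frac{\log[rs(r+s)]}{[rs(r+s)]^{\alpha}}.
$$

The terms $r=2$ and $r=s=1$ show that $a_L\asymp L4^{-\alpha}$ and $b_L\asymp L2^{-\alpha}$. They also give $a_L/b_L=\frac23\,2^{-\alpha}[1+O((4/9)^\alpha)]$. Integrating over $\lambda$,

$$
\partial_\alpha M_2^C=\tfrac14b_L\lambda^{*3}\Big[h(\lambda^*)-\frac{4a_L}{3b_L}\Big].\tag{25}
$$

Here $h(\lambda)=\lambda+O(\lambda^2)$ is analytic in a disc, with radius and bounds independent of $L$ and $\alpha$. Hence $1/2\le h'\le2$ on a fixed interval $[0,\lambda_0]$. These results combine as follows.

**Theorem 4.** *Cumulative magic in the LITF has the following properties.*

*(i) Let $0<\alpha<\alpha'$, with $\alpha>1$ or $\alpha\le1/2$. There is $\lambda_1>0$ such that, for all $L\ge3$ and $0<\lambda^*\le\lambda_1$,*

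$$
M_2^C(\alpha,\lambda^*)>M_2^C(\alpha',\lambda^*).
$$

*(ii) There are absolute constants $\alpha_1$ and $\lambda_0>0$ such that, for all $\alpha\ge\alpha_1$ and $L\ge3$, the derivative $\partial_\alpha M_2^C$ changes sign exactly once in $0<\lambda^*\le\lambda_0$. It passes from negative to positive at*

$$
\lambda^*=\tfrac89\,2^{-\alpha}\,[1+O(2^{-\alpha})].
$$

*(iii) For every $\lambda^*>0$ and $\alpha_0>0$ there is $\alpha_2>0$ such that $M_2^C(\alpha,\lambda^*)<M_2^C(\alpha',\lambda^*)$ whenever $\alpha\le\alpha_2$, $\alpha'\ge\alpha_0$ and $L\ge\alpha^{-5}$.*

*Proof.* Part (ii) follows from Eq. (25). So does part (i) for $\alpha>1$, since the derivative is negative throughout $[\alpha,\alpha']$ when $\lambda^*\le c\,2^{-\alpha'}$.

For $\alpha\le1/2$, the ratio of the values of $\Phi$ at $\alpha$ and $\alpha'$ is at least

$$
\min\Big\{\frac{\sigma_\alpha(L-1)}{\sigma_{\alpha'}(L-1)},\ \frac{\sigma_\alpha(\xi_\alpha)}{\sigma_{\alpha'}(\xi_{\alpha'})}\Big\}.
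$$

The first entry is independent of $\lambda$ and diverges as $L\to\infty$. The second is independent of $L$ and diverges as $\lambda\to0$. Theorem 3 thus gives $M_2(\alpha)>M_2(\alpha')$ for large $L$ and small $\lambda$. For the finitely many remaining sizes, Eq. (24) applies at small $\lambda$, and $\operatorname{Tr}J^2$ is strictly decreasing in $\alpha$. Integration over $\lambda$ completes part (i).

For part (iii), Theorem 3 and $\Phi\ge\lambda^2$ give $M_2^C(\alpha',\lambda^*)\ge cL$ uniformly in $\alpha'\ge\alpha_0$. Equation (22) makes $M_2^C(\alpha,\lambda^*)/L$ arbitrarily small. ∎

Part (i) contradicts Observation 2 of Ref. [6] for every system size and every pair of exponents examined there. The violation is confined to small differences, of order $L\lambda^{*3}$, which an interpolation of numerical data can easily miss.

Equation (24) shows the mechanism. A distant coupling first adds magic through $\operatorname{Tr}J^2$. At the next order it removes magic by closing frustrated triangles.

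## IV. Conclusions

We have determined the ground-state magic of the antiferromagnetic LITF up to constant factors, for all system sizes and exponents and through the critical point. Its dependence on the coupling changes at $\alpha=1/2$. Below this threshold, weak long-range interactions produce more magic than short-range ones by an unbounded factor. Cumulative magic is not monotone in $\alpha$: the ordering found numerically is reversed at weak coupling, sets in at $\lambda^*\approx\frac89\,2^{-\alpha}$ for large $\alpha$, and holds at any fixed $\lambda^*$ when the smaller exponent is sufficiently close to zero.

The constants in Theorem 3 are far from optimal, and the lower one deteriorates as $\alpha_0\to0$ or $\Gamma\to\infty$. They do not decide the ordering for $5/3\le\alpha\le3$ at couplings of order one, which still rests on the numerics of Ref. [6]. For $1/2<\alpha\le1$, Eq. (24) gives the reversal at each fixed $L\geq3$, but we have not shown that it is uniform in $L$. Proposition 2 assumes nothing about the geometry, so it can also be applied to Ising models in higher dimensions.
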